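\documentclass[11pt,leqno]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathcal{D}_\ell}

\title[Long commutators of maximal order]{Long commutators of maximal order
and the upper central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of de las Heras, Di Concilio and
Shumyatsky on a group $G$ in which only finitely many commutators
$[x_1,\dots,x_\ell]$, say $m$, attain the maximal order $n$.\medskip

\noindent If $G$ is residually finite, then $\gamma_\ell(M)=1$ for some
subgroup $M$ of finite index, and $\gamma_\ell(G)$ is finite when $G$ is also
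finitely generated (Theorem~\ref{thm: rf}).\medskip

\noindent If $G$ has $r$ generators, and either $G$ is nilpotent, or $n$ is a
prime power, or $n$ is a product of two odd prime powers, then
$|\gamma_\ell(G)|$ and $|G:Z_{\ell-1}(G)|$ are bounded in terms of $m$, $\ell$
and $r$ (Theorem~\ref{thm: main}).\medskip

\noindent The main step is one induction along the upper central series,
in which only commutators with two entries are expanded.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Cocke and Venkataraman \cite{CV} bounds the order of a group in
terms of the number of its elements of maximal order. Longobardi, Maj,
Shumyatsky and Traustason \cite{LMST} took up the corresponding problem for
commutators, and de las Heras, Di Concilio and Shumyatsky \cite{HDS} then
treated commutators of arbitrary length. The purpose of this paper is to give
simpler proofs of the two main theorems of \cite{HDS}.

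A quantity is called \emph{$(a,b,\dots)$-bounded} if it is finite and does not
exceed some function of $a,b,\dots$ alone. A \emph{commutator of length $\ell$}
is an element $[x_1,\dots,x_\ell]$, where $[x_1]=x_1$ and
$[x_1,\dots,x_{k+1}]=[[x_1,\dots,x_k],x_{k+1}]$. When we speak of such
commutators of maximal order, it is understood that the maximum, finite or
infinite, is attained. The terms of the lower and upper central series of $G$
are denoted by $\gamma_i(G)$ and $Z_i(G)$, with $Z_0(G)=1$.

The following are Theorems 1.1 and 1.2 of \cite{HDS}.

\begin{theorem}\label{thm: rf}
Suppose that a residually finite group $G$ has only finitely many commutators
of length $\ell$ of maximal order. Then $\gamma_\ell(M)=1$ for some subgroup
$M$ of finite index in $G$. If in addition $G$ is finitely generated, then
$\gamma_\ell(G)$ is finite.
\end{theorem}

\begin{theorem}\label{thm: main}
Suppose that the maximal order of a commutator of length $\ell$ in an
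$r$-generator group $G$ is a positive integer $n$, attained by at most $m$ such
commutators. Assume one of the following:
\begin{enumerate}[(i)]
\item $n$ is a power of a prime;
\item $n=p^\alpha q^\beta$ for odd primes $p$ and $q$;
\item $G$ is nilpotent.
\end{enumerate}
Then the order of $\gamma_\ell(G)$ is $(m,\ell,r)$-bounded, and $G$ has a
subgroup $M$ of $(m,\ell,r)$-bounded index with $\gamma_\ell(M)=1$. One can
take $M=Z_{\ell-1}(G)$.
\end{theorem}

The proof of Theorem~\ref{thm: main} in \cite{HDS} fixes a commutator of
maximal order and perturbs its entries in every possible set of positions.
This leads to an induction with three clauses over the $2^\ell$ subsets of
$\{1,\dots,\ell\}$, supported by an expansion formula for long commutators, a
notion of stability, and further inductions that remove the conjugating
elements produced by the expansion. The new idea here is to regard a commutator
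of length $k$ only modulo $Z_{\ell-k}(G)$. The commutators that can be extended
to one of maximal order then turn out to lie in normal subgroups of bounded
order, so a subgroup of bounded index centralises each of them and the
conjugating elements disappear. What remains is an induction of $\ell$ steps
(Proposition~\ref{prop: key}), which serves for both theorems.

Several ideas are retained from \cite{HDS}: following the commutators that
extend to one of maximal order, comparing the orders of $h$, $dh$ and
$dh^{-1}$, splitting a nilpotent group into its Sylow subgroups, and bounding
$n$ by a result of Guralnick and Shumyatsky \cite{GS}. No result of \cite{HDS}
is assumed, and the one from \cite{GS} is proved below.

Section 2 contains the classical facts that we need and two short lemmas.
Section 3 contains the induction and the proof of Theorem~\ref{thm: rf}, and
Theorem~\ref{thm: main} is deduced in Section 4.

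\section{Preliminaries}

Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The normal closure of
$x$ in $G$ is written $\langle x\rangle^G$, and a subset of $G$ is
\emph{normal} if it is closed under conjugation. In every group
\begin{equation}\label{eq: identities}
\begin{gathered}
{}[x,yz]=[x,z][x,y]^z,\qquad [xy,z]=[x,z]^y[y,z],\\
[x,y^{-1}]^y=[x,y]^{-1}=[x^{-1},y]^x.
\end{gathered}
\end{equation}
In particular, if $[x,y]$ is central, then $[x,y]^t=[x,y^t]$ for all integers
$t$. Recall also that $z\in Z_{\ell-1}(G)$ if and only if
$[z,g_2,\dots,g_\ell]=1$ for all $g_2,\dots,g_\ell\in G$.

The first lemma lists textbook results; see \cite{Ro}, and also \cite{KS} for
the bound in (ii).

\begin{lemma}\label{lem: classical}
Let $G$ be a group.
\begin{enumerate}[(i)]
\item \textup{(Dicman)} A finite normal subset $S$ whose elements have order at
most $n$ generates a subgroup of $(|S|,n)$-bounded order.
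\item \textup{(Schur, Baer)} If $Z_{k-1}(G)$ has finite index $t$, then
$\gamma_k(G)$ has $(k,t)$-bounded order.
\item \textup{(Schreier)} If $G$ has $r$ generators, then a subgroup of finite
index $t$ can be generated by $rt$ elements.
\item \textup{(Hirsch)} If $G$ is finitely generated and nilpotent-by-finite,
then it is residually finite. If $G$ is finitely generated and nilpotent, then
its elements of finite order form a finite subgroup.
\end{enumerate}
\end{lemma}

Dicman's lemma has the following consequence.

\begin{lemma}\label{lem: normal set}
Let $S$ be a finite normal subset of a group $G$, and suppose that
$[s,g_2,\dots,g_\ell]$ has order at most $n$ for all $s\in S$ and
$g_2,\dots,g_\ell\in G$. Then $[\langle S\rangle,G]$ has
$(|S|,\ell,n)$-bounded order. If $G$ has $r$ generators, then the image of
$\langle S\rangle$ in $G/Z(G)$ has $(|S|,\ell,n,r)$-bounded order.
\end{lemma}

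\begin{proof}
Put $S_1=S$, $S_{i+1}=\{[s,g]\mid s\in S_i,\ g\in G\}$ and
$U_i=\langle S_i\rangle$. The sets $S_i$ are normal,
$|S_{i+1}|\le|S_i|^2$, and $U_{i+1}=[U_i,G]\le U_i$. Dicman's lemma bounds
$|U_\ell|$. For $i\ge2$, an element $[s,g]\in S_i$, with $s\in S_{i-1}$, is
central modulo $U_{i+1}$, so $[s,g]^t\equiv[s,g^t]\in S_i$ modulo $U_{i+1}$ for
all $t$. Thus the abelian group $U_i/U_{i+1}$ is generated by at most $|S_i|$
elements, each of order at most $|S_i|$. This bounds the order of
$U_2=[\langle S\rangle,G]$. Finally, the centraliser in $U_1$ of any element of
$G$ has index at most $|U_2|$ in $U_1$. Intersecting the centralisers of $r$
generators gives $|U_1:U_1\cap Z(G)|\le|U_2|^r$.
\end{proof}

The next lemma is due to Honda \cite{Ho} for $\ell=2$ and to Guralnick and
Shumyatsky \cite{GS} in general. We recall the usual character argument.

\begin{lemma}\label{lem: rational}
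If $g$ is a commutator of length $\ell$ in a finite group $G$, then so is every
generator of $\langle g\rangle$.
\end{lemma}

\begin{proof}
Every generator has the form $g^e$ with $e$ coprime to $|G|$. We use induction
on $\ell$, the case $\ell=1$ being clear. Write $g=u^{-1}u^x$, where $u$ is a
commutator of length $\ell-1$. By Frobenius' class multiplication formula, $g$
is the product of a conjugate of $u^{-1}$ and a conjugate of $u$ precisely when
\[
\sum_{\chi\in\operatorname{Irr}(G)}
\frac{\chi(u^{-1})\chi(u)\chi(g^{-1})}{\chi(1)}\neq0 .
\]
The Galois automorphism raising $|G|$-th roots of unity to the $e$-th power
turns this into the same condition for $u^e$ and $g^e$. Hence $g^e=[v,y]$ for
some $y\in G$ and some conjugate $v$ of $u^e$, and $v$ is a commutator of
length $\ell-1$ by induction.
\end{proof}

\section{Proof of Theorem \ref{thm: rf}}

From now on $\D=\D(G)$ is the set of commutators of length $\ell$ of maximal
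order in $G$, and $D=\langle\D\rangle$. The set $\D$ is normal, so if it has at
most $m$ elements, then $C_G(D)$ is a normal subgroup of index at most $m!$.

We first exclude infinite orders. The statement, and the use of powers in its
proof, come from \cite[Proposition 3.1]{HDS}.

\begin{proposition}\label{prop: finite order}
If $\D$ is finite, then its elements have finite order.
\end{proposition}

\begin{proof}
Otherwise the number of commutators of length $\ell$ of infinite order is
finite and non-zero. This property passes to quotients by finite normal
subgroups. It also implies that an element whose powers are all commutators of
length $\ell$ has finite order; in particular $\ell\ge2$.

Since $D/Z(D)$ is finite, so is $D'$ by Lemma~\ref{lem: classical}(ii), and we
may assume that $D$ is abelian. Then
$[d,g_2,\dots,g_\ell]^t=[d^t,g_2,\dots,g_\ell]$ for all $d\in\D$, $g_i\in G$
and integers $t$. So the finitely many elements $[d,g_2,\dots,g_\ell]$ have
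finite order, and $[D,G]$ is finite by Lemma~\ref{lem: normal set}. We may
therefore assume that $D$ is central. But then every $[x_1,\dots,x_\ell]\in\D$
satisfies $[x_1,\dots,x_\ell]^t=[x_1,\dots,x_{\ell-1},x_\ell^t]$ for all $t$,
and so has finite order, a contradiction.
\end{proof}

The next proposition is the main step in the proofs of both theorems.

\begin{proposition}\label{prop: key}
Let $G$ be an $r$-generator group in which $\D$ consists of at most $m$
elements, of finite order $n$. Suppose that $G$ has a normal subgroup $L$ of
finite index with the following property:
\begin{itemize}
\item[$(*)$] if $d\in\D$ and $h\in L$ commute, then one of $h$, $dh$, $dh^{-1}$
has order at least $n$.
\end{itemize}
Then $|G:Z_{\ell-1}(G)|$ is $(m,n,\ell,r,|G:L|)$-bounded.
\end{proposition}

\begin{proof}
In this proof ``bounded'' means $(m,n,\ell,r,|G:L|)$-bounded. For
$1\le k\le\ell$, put $K_k=Z_{\ell-k}(G)$, and let $X_k$ be the set of elements
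congruent modulo $K_k$ to a commutator of length $k$. Define $R_\ell=\D$ and,
for $k<\ell$,
\[
R_k=\{u\in X_k\mid [u,x]\in R_{k+1}\text{ for some }x\in G\}.
\]
Since $K_k/K_{k+1}$ is the centre of $G/K_{k+1}$, the coset $[u,x]K_{k+1}$
depends only on $uK_k$ and $x$. It follows that $[u,x]\in X_{k+1}$ whenever
$u\in X_k$ and $x\in G$, and that $X_k$ and $R_k$ are normal subsets which are
unions of cosets of $K_k$. Note that $X_1=G$, and that $x_1\in R_1$ whenever
$[x_1,\dots,x_\ell]\in\D$.

We show by reverse induction on $k$ that every $u\in R_k$ has two properties.
\begin{enumerate}[(a)]
\item The image of $\langle u\rangle^G$ in $G/K_k$ has bounded order.
\item There is a normal subgroup $M_u$ of bounded index in $G$ such that, if
$y\in M_u$ and $y$, $uy$, $uy^{-1}$ all lie in $X_k$, then one of these three
elements lies in $R_k$.
\end{enumerate}
For $k=\ell$ we have $K_\ell=1$. Here (a) is Dicman's lemma, and (b) follows
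from $(*)$ with $M_u=L\cap C_G(D)$.

Now let $k<\ell$ and $u\in R_k$, and choose $x\in G$ with $a=[u,x]\in R_{k+1}$.
Let $M$ consist of those elements of $M_a$ that centralise
$\langle a\rangle^G$ modulo $K_{k+1}$. By (a) and (b) for $a$, this is a normal
subgroup of bounded index in $G$. For $y\in M$, the elements $y$, $[u,y]$ and
$[y,x]$ lie in $M$, so they commute with $a$ modulo $K_{k+1}$. Thus
\eqref{eq: identities} gives the following congruences modulo $K_{k+1}$:
\begin{align}
[uy,x]&\equiv a[y,x], & [uy^{-1},x]^y&\equiv a[y,x]^{-1},\label{eq: left}\\
[u,xy]&\equiv a[u,y], & [u,xy^{-1}]^y&\equiv a[u,y]^{-1}.\label{eq: right}
\end{align}

The first pair yields (b), with $M_u=M$. Indeed, let $y\in M$ and suppose that
$y,uy,uy^{-1}\in X_k$. By \eqref{eq: left}, the elements $[y,x]$, $a[y,x]$,
$a[y,x]^{-1}$ lie in $X_{k+1}$, so one of them lies in $R_{k+1}$ by (b) for
$a$. By \eqref{eq: left} again, one of $[y,x]$, $[uy,x]$, $[uy^{-1},x]$ lies in
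$R_{k+1}$. Hence one of $y$, $uy$, $uy^{-1}$ lies in $R_k$.

The second pair yields (a). For every $y\in M$, it shows that $[u,y]$,
$a[u,y]$, $a[u,y]^{-1}$ lie in $X_{k+1}$, because $u\in X_k$. By (b) for $a$,
one of them lies in $R_{k+1}$, and so $[u,y]\in\langle a,v\rangle$ for some
$v\in R_{k+1}$. By Lemma~\ref{lem: classical}(iii), $M$ is generated by
boundedly many elements $y_1,\dots,y_s$. Let $v_1,\dots,v_s$ be the
corresponding elements of $R_{k+1}$, and put
\[
F=\langle a\rangle^G\langle v_1\rangle^G\cdots\langle v_s\rangle^G K_{k+1}.
\]
By (a) for $k+1$, the order of $F/K_{k+1}$ is bounded. As $u$ centralises $M$
modulo $F$, the image of $u$ in $G/K_{k+1}$ has at most
$|G:M|\,|F:K_{k+1}|$ conjugates. Apply Lemma~\ref{lem: normal set} to this
conjugacy class of $G/K_{k+1}$. Since the centre of $G/K_{k+1}$ is
$K_k/K_{k+1}$, we obtain (a), and the induction is complete.

Finally, take $u\in R_1$. Since $X_1=G$, property (b) shows that every element
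of $M_u$ lies in $\langle u,v\rangle$ for some $v\in R_1$. As $M_u$ has
boundedly many generators, (a) implies that its image in $G/K_1$ has bounded
order. The index of $M_u$ is also bounded, and hence so is
$|G:K_1|=|G:Z_{\ell-1}(G)|$.
\end{proof}

The first half of Theorem~\ref{thm: rf} needs only a familiar argument on
commutators with entries in fixed cosets; compare \cite[Section 2]{DMS} and
\cite[Proposition 3.3]{HDS}.

\begin{proof}[Proof of Theorem \ref{thm: rf}]
By Proposition~\ref{prop: finite order}, the elements of $\D$ have finite order
$n$, and $D$ is finite by Dicman's lemma. Choose a normal subgroup $M$ of
finite index with $M\cap D=1$. For $d\in\D$, the coset $dM$ has order $n$ in
$G/M$, and so
\begin{equation}\label{eq: coset}
\text{every element of $dM$ has order at least $n$.}
\end{equation}

Fix $[x_1,\dots,x_\ell]\in\D$, and let $N_k$ be the normal closure in $G$ of the
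commutators $[g_1,\dots,g_k]$ with $g_i\in x_iM$. Then $M\le N_1$, and
$N_\ell\le D$ by \eqref{eq: coset}. If $k<\ell$, $u$ is one of the commutators
defining $N_k$, and $y\in M$, then
\[
[u,y]=[u,x_{k+1}y]\,\bigl([u,x_{k+1}]^y\bigr)^{-1}\in N_{k+1}.
\]
Since $M$ and $N_{k+1}$ are normal, it follows that $[N_k,M]\le N_{k+1}$.
Therefore $\gamma_\ell(M)\le N_\ell\cap M\le D\cap M=1$.

By \eqref{eq: coset}, property $(*)$ holds with $L=M$. So if $G$ is finitely
generated, then $Z_{\ell-1}(G)$ has finite index by
Proposition~\ref{prop: key}, and $\gamma_\ell(G)$ is finite by
Lemma~\ref{lem: classical}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

The arithmetic hypotheses on $n$ enter only through the following observation,
which is implicit in the proof of \cite[Proposition 4.2]{HDS}.

\begin{lemma}\label{lem: three}
Let $d$ and $h$ be commuting elements of a group. If the order $n$ of $d$ is a
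prime power or a product of two odd prime powers, then one of $h$, $dh$,
$dh^{-1}$ has order at least $n$.
\end{lemma}

\begin{proof}
We may assume that $h$ has finite order. A prime power dividing the exponent of
a finite abelian group divides the order of some member of any generating set.
Since $d\in\langle h,dh\rangle$, this settles the case where $n$ is a prime
power. Let $n=p^\alpha q^\beta$ with $p,q$ distinct odd primes. Any two of $h$,
$dh$, $dh^{-1}$ generate a subgroup containing $d^2$, which has order $n$. So
at most one of the three orders is not divisible by $p^\alpha$, and at most one
is not divisible by $q^\beta$. At least one is therefore divisible by $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since $\gamma_\ell(Z_{\ell-1}(G))=1$, Lemma~\ref{lem: classical}(ii) reduces the
theorem to showing that $|G:Z_{\ell-1}(G)|$ is $(m,\ell,r)$-bounded.

In cases (i) and (ii), Lemma~\ref{lem: three} allows us to apply
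Proposition~\ref{prop: key} with $L=G$. Thus
\begin{equation}\label{eq: with n}
|G:Z_{\ell-1}(G)|\text{ is $(m,n,\ell,r)$-bounded in cases (i) and (ii),}
\end{equation}
and $\gamma_\ell(G)$ is finite by Lemma~\ref{lem: classical}(ii). In case
(iii), $\gamma_\ell(G)$ is generated by elements of finite order, so it is
finite by Lemma~\ref{lem: classical}(iv). In all cases $G$ is
nilpotent-by-finite, hence residually finite, and we can choose a normal
subgroup $N$ of finite index with $N\cap\gamma_\ell(G)=1$.

The natural map $G\to G/N$ is injective on $\gamma_\ell(G)$. It therefore
induces a bijection, preserving element orders, between the commutators of
length $\ell$ in the two groups, and the preimage of $Z_{\ell-1}(G/N)$ is
$Z_{\ell-1}(G)$. So we may assume that $G$ is finite. By
Lemma~\ref{lem: rational}, the set $\D$ contains all generators of a cyclic
group of order $n$. Hence $\phi(n)\le m$, where $\phi$ is Euler's function, and
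$n$ is $m$-bounded. Cases (i) and (ii) now follow from \eqref{eq: with n}.

In case (iii), write $G=P_1\times\dots\times P_s$, where $P_i$ is the Sylow
$p_i$-subgroup. Commutators are computed componentwise and the orders of the
components multiply, so $\D(G)=\D(P_1)\times\dots\times\D(P_s)$. Each $P_i$ is
thus an $r$-generator group with $|\D(P_i)|\le m$, and
$|P_i:Z_{\ell-1}(P_i)|$ is $(m,\ell,r)$-bounded by case (i). If $p_i$ does not
divide $n$, then $\D(P_i)=\{1\}$ and this index is $1$. Since the number of
primes dividing $n$ is $m$-bounded, the product
\[
|G:Z_{\ell-1}(G)|=\prod_{i=1}^s|P_i:Z_{\ell-1}(P_i)|
\]
is $(m,\ell,r)$-bounded.
\end{proof}

\end{document}
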